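# A Flux Proof of Ye's Theorem on Constant Mean Curvature Foliations

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

This note gives a short proof of the following theorem of R. Ye [Ye].

**Main Theorem.** *Suppose that $\Omega$ is an end of nonzero mass in an asymptotically flat manifold $M^{n+1}$, $n\ge2$. Then $\Omega$ carries a smooth foliation $\mathcal F_o$ by spheres of constant mean curvature, which is balanced and regular at $\infty$. No other $C^2$ foliation on $\Omega$ by closed hypersurfaces of constant mean curvature is both weakly balanced and regular.*

The terms are recalled in §1. As in [Ye], a foliation need only cover the complement of a bounded set, and uniqueness is understood up to restriction; see §2.

Ye expected weak balance to be necessary for uniqueness. One more estimate, given in §3 and not needed for the Main Theorem, shows that it is not.

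**Supplement.** *The uniqueness assertion holds for all regular foliations, weakly balanced or not.*

For positive mass in dimension 3, the foliation was found independently by Huisken and Yau [HY], using a curvature flow. Huang [H] and Nerz [N] weakened the asymptotic assumptions. The shortest construction we know is that of Eichmair and Koerber [EK], by Lyapunov–Schmidt reduction; it also applies to more general ends than those considered here. The uniqueness theorems in these papers, and in [QT] and [EM], concern stable, isoperimetric or nearly round hypersurfaces.

We now describe the proof. The obstacle to perturbing large coordinate spheres is that translations lie in the kernel of the linearized equation. In [Ye] and [EK] the equation is therefore split in two, one part for the center and one for the shape. We do not split it. To the equation $H=n$ we add the term $F\cdot\nu$, where $F$ is a normalized flux vector. This leaves the solutions unchanged and makes the linearization invertible. A single application of the implicit function theorem, at the unit sphere, then gives the leaves, their local uniqueness and the foliation property.

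For uniqueness, an integral inequality shows that the rescaled leaves of a competing foliation approach a unit sphere. Their flux is zero, which forces the center to be the origin, and local uniqueness applies. We need no recentering of graphs, no rate of convergence, no removal of singularities and no reflection argument. Beyond calculus and Schauder theory, the only result quoted is Reeb's stability theorem.

Several ideas are borrowed. The flux integral is used for uniqueness in [HY] and [QT], and the Supplement parallels Qing and Tian's removal of the radius condition for stable spheres. Our evaluation of the flux is a special case of an integration by parts in [EK]. Adding a term that a conservation law forces to vanish is a familiar device for continuing periodic orbits. Step 2 in §2 is the argument of Montiel and Ros [MR], which was applied to almost constant mean curvature in [JN].

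## §1 Flux and Perturbation

**Definition 1.** An *asymptotically flat end* of *mass* $\sigma$ is a closed domain $\Omega\subset M$, identified with $\{x\in\mathbb R^{n+1}:|x|\ge R_o\}$, on which the smooth metric has the form
$$g_{ij}=(1+\sigma|x|^{1-n})\delta_{ij}+h_{ij},\qquad \partial^m h=O(|x|^{-n-m})\quad(0\le m\le4).\tag{1.1}$$
We assume $\sigma\neq0$ throughout.

**Definition 2.** A *foliation on $\Omega$* is a foliation of a closed subdomain with bounded complement by closed connected hypersurfaces, the boundary being a union of leaves. For a leaf $S$ put $\operatorname{diam}(p,S)=\max_{q\in S}\operatorname{dist}(p,q)$. A *geodesic center* $p(S)$ is a point maximizing $\operatorname{dist}(p,S)/\operatorname{diam}(p,S)$ among the points of $\Omega$ not outside $S$. Fix $p_o\in\Omega$. The foliation is called

- *balanced* if $\operatorname{dist}(p_o,S)/\operatorname{diam}(p_o,S)\to1$;
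- *weakly balanced* if, for some choice of geodesic centers, $b(S)=\operatorname{dist}(p_o,p(S))/\operatorname{diam}(p(S),S)$ has upper limit less than $1$;
- *regular* if $\|A_S\|_{C^0}\operatorname{diam}S$ has finite upper limit, where $A_S$ is the second fundamental form.

The limits are taken as the leaves become large.

Since $g\to\delta$, we have $\operatorname{dist}(p,q)=|p-q|+o(R)$ uniformly for $|p|,|q|\le R$. Suppose that $\epsilon_k\to0$ and that the dilated leaves $\epsilon_kS_k$ converge, as radial graphs about $c$, to the unit sphere $\partial B_1(c)$. For $p$ inside $S_k$, the numbers $\epsilon_k\operatorname{dist}(p,S_k)$ and $\epsilon_k\operatorname{diam}(p,S_k)$ are then $1\mp|\epsilon_kp-c|+o(1)$, uniformly in $p$. Hence $\epsilon_kp(S_k)\to c$, and
$$b(S_k)\to|c|.\tag{1.2}$$

For a closed hypersurface $\Sigma\subset\mathbb R^{n+1}$, let $\nu$, $A$, $H$ be the *Euclidean* outward normal, second fundamental form and mean curvature, with $H=n$ on the unit sphere. All integrals are Euclidean. Taking the $g$-Hessian of the Euclidean signed distance to $\Sigma$ gives the second fundamental form in any metric $g$:
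$$A^g(X,Y)=(g^{ij}\nu_i\nu_j)^{-1/2}\big(A(X,Y)-\Gamma^m_{ij}\nu_mX^iY^j\big).\tag{1.3}$$

In the coordinate $y=\epsilon x$, the metric $\epsilon^2g$ is
$$g_\epsilon=\delta+\epsilon^{n-1}\gamma_\epsilon,\qquad \gamma_\epsilon(y)=\sigma V(y)\delta+\epsilon^{1-n}h(y/\epsilon),\qquad V(y)=|y|^{1-n}.$$
Put $\gamma_0=\sigma V\delta$, and let $H_\epsilon$ denote mean curvature in $g_\epsilon$. Thus $S$ has mean curvature $n\epsilon$ in $g$ exactly when $H_\epsilon=n$ on $\epsilon S$. By (1.3) and Taylor's formula,
$$H_\epsilon=H+\epsilon^{n-1}Q_\epsilon,$$
where $Q_\epsilon$ is a smooth function of $(\epsilon^{n-1},\gamma_\epsilon,\partial\gamma_\epsilon,\nu,A)$, also at $\epsilon=0$. A metric $\phi^2\delta$ gives mean curvature $\phi^{-1}(H+n\partial_\nu\log\phi)$. Together with (1.1) and (1.3), this shows that for $|y|/\epsilon$ large
$$Q_0=\frac\sigma2(n\,\partial_\nu V-VH),\qquad |Q_\epsilon-Q_0|\le C\epsilon|y|^{-n}\big(|A|+|y|^{-1}\big).\tag{1.4}$$

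Define the *flux* of $\Sigma$ by
$$F_\epsilon(\Sigma)=\int_\Sigma Q_\epsilon\,\nu\in\mathbb R^{n+1},\qquad\epsilon\ge0.$$
It has two properties. First, area and enclosed volume are translation invariant, so $\int H\nu=\int\nu=0$. Therefore
$$\int_\Sigma(H_\epsilon-n)\,\nu=\epsilon^{n-1}F_\epsilon(\Sigma).\tag{1.5}$$
Second, $V$ is a multiple of the fundamental solution of the Laplacian. If $\Sigma$ encloses the origin, Green's formula for $V$ and the components of $y-c$ gives
$$\int_\Sigma\big((\partial_\nu V)(y-c)-V\nu\big)=(n-1)|S^n|\,c.\tag{1.6}$$
On $\partial B_1(c)$ we have $y-c=\nu$ and $H=n$. Hence
$$F_0(\partial B_1(c))=\beta c\quad\text{for }|c|<1,\qquad\beta=\tfrac12n(n-1)|S^n|\sigma\ne0.\tag{1.7}$$

For small $u\in C^{2,1/2}(S^n)$, let $\Sigma_u=\{(1+u(\theta))\theta:\theta\in S^n\}$.

**Proposition 1.** *There are $\epsilon_o>0$ and an open neighborhood $\mathcal U$ of $0$ in $C^{2,1/2}(S^n)$ such that, for $0<\epsilon\le\epsilon_o$, exactly one $u_\epsilon\in\mathcal U$ satisfies $H_\epsilon=n$ on $\Sigma_{u_\epsilon}$. It is smooth in $(\epsilon,\theta)$, and both $u_\epsilon$ and $\epsilon\partial_\epsilon u_\epsilon$ tend to $0$ in $C^{2,1/2}$ as $\epsilon\to0$.*

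*Proof.* Evaluating on $\Sigma_u$, set
$$\Phi(\epsilon,u)=H_\epsilon-n+F_\epsilon\cdot\nu\ \in C^{0,1/2}(S^n).$$
Let $\epsilon>0$. If $H_\epsilon=n$, then $F_\epsilon=0$ by (1.5), so $\Phi=0$. Conversely, if $\Phi=0$, then (1.5) gives
$$0=\int_{\Sigma_u}\Phi\;F_\epsilon\cdot\nu=\epsilon^{n-1}|F_\epsilon|^2+\int_{\Sigma_u}(F_\epsilon\cdot\nu)^2,$$
so $F_\epsilon=0$ and $H_\epsilon=n$. Thus the equations $\Phi=0$ and $H_\epsilon=n$ are equivalent.

On an annulus about $S^n$, (1.1) gives $\|\gamma_\epsilon-\gamma_0\|_{C^3}+\|\epsilon\partial_\epsilon\gamma_\epsilon\|_{C^2}=O(\epsilon)$. So $\Phi$, which is smooth for $\epsilon>0$, is continuous up to $\epsilon=0$ together with $D_u\Phi$. Moreover $\epsilon\partial_\epsilon\Phi=O(\epsilon)$ uniformly for small $u$.

By (1.7), $F_0(S^n)=0$. Hence $\Phi(0,0)=0$ and
$$D_u\Phi(0,0)v=-(\Delta+n)v+F'(v)\cdot\theta,$$
where $F'$ is the differential of $u\mapsto F_0(\Sigma_u)$ at $0$. This is a finite rank perturbation of $-(\Delta+n)$, so it has index zero. Let $v$ be in its kernel. The range of $\Delta+n$ is orthogonal to the linear functions, so $(\Delta+n)v=0$ and $F'(v)=0$ separately. The first equation says that $v=a\cdot\theta$, the variation of the spheres $\partial B_1(ta)$ at $t=0$. By (1.7), the second says that $\beta a=0$. Thus $v=0$, and $D_u\Phi(0,0)$ is invertible.

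The implicit function theorem, which needs only continuity in the parameter, now gives $\epsilon_o$, $\mathcal U$ and $u_\epsilon\to0$. For $\epsilon>0$ the solution depends smoothly on $\epsilon$, and it is smooth in $(\epsilon,\theta)$ by elliptic regularity. Finally, $\epsilon\partial_\epsilon u_\epsilon=-(D_u\Phi)^{-1}\epsilon\partial_\epsilon\Phi=O(\epsilon)$. ∎

The sphere $\widetilde S_\epsilon=\epsilon^{-1}\Sigma_{u_\epsilon}$ has mean curvature $n\epsilon$ in $g$. After decreasing $\epsilon_o$, its radial function satisfies
$$\partial_\epsilon\frac{1+u_\epsilon}{\epsilon}=-\frac{1+u_\epsilon-\epsilon\partial_\epsilon u_\epsilon}{\epsilon^2}<0.$$
So $\mathcal F_o=\{\widetilde S_\epsilon:0<\epsilon\le\epsilon_o\}$ is a smooth foliation on $\Omega$. It is balanced and regular because $u_\epsilon\to0$ in $C^2$, and weakly balanced by (1.2). This proves existence.

## §2 Uniqueness

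**Uniqueness Theorem.** *Let $\mathcal F$ be a weakly balanced, regular $C^2$ foliation on $\Omega$ whose leaves have constant mean curvature. Then one of $\mathcal F$ and $\mathcal F_o$ is a restriction of the other.*

We first show that large leaves are nearly round.

**Proposition 2.** *Let $S_k\subset\Omega$ be closed connected embedded hypersurfaces of constant mean curvature $n\epsilon_k$ which enclose the origin. Assume that $\rho_k=\min_{S_k}|x|\to\infty$ and that $\|A_{S_k}\|_{C^0}\operatorname{diam}S_k$ is bounded. Then $0<\epsilon_k\to0$ for large $k$, and a subsequence of $\Sigma_k=\epsilon_kS_k$ converges in $C^1$, as radial graphs about some point $c$, to $\partial B_1(c)$.*

*Proof.* We omit the index $k$ and take it large. Constants are independent of $k$. Let $\lambda_i$ and $\kappa_i$ be the ordered principal curvatures in the curved and in the Euclidean metric respectively, and let $R=\max_S|x|$.

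Since $S$ encloses the origin, $\operatorname{diam}S\ge R/2$, so $|\lambda_i|\le C/R$. By (1.3), $|\kappa_i-\lambda_i|\le C|x|^{-n}$. At a point where $|x|=R$ we have $\kappa_i\ge1/R$. Hence $1/2\le\epsilon R\le C$.

We now pass to $\Sigma=\epsilon S$ and the metric $g_\epsilon$. Put $r=\epsilon\rho$ and $\eta=\rho^{1-n}$, so that $\eta\to0$. On $\Sigma$ we have $r\le|y|\le d$ for a constant $d\ge1$, and
$$|\lambda_i|\le C,\qquad\sum\lambda_i=n,\qquad|\kappa_i-\lambda_i|\le Ce,\qquad e:=\epsilon^{n-1}|y|^{-n}=\eta\,r^{n-1}|y|^{-n}.\tag{2.1}$$
The error $e$ may be large near the origin. We control its integrals by
$$\int_{\mathbb R^m}\max(r,|z|)^{-p}\,dz\le Cr^{m-p}\qquad(p>m).\tag{2.2}$$

*Step 1: graphs of uniform size.* Near any of its points, write $\Sigma$ as the graph of a function $f$ over a disc in the tangent plane, with $Df(0)=0$. As long as $|Df|\le1$, we have $|D^2f|\le C(1+e)$. Also $|y|\ge\max(r,|z-z_o|)$ at the point over $z$, where $z_o$ is the projection of the origin. Integrating along segments and using (2.2) with $m=1$, $p=n$, we get
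$$|Df(z)-Df(z')|\le C(|z-z'|+\eta).\tag{2.3}$$
So there is a fixed $\ell>0$ such that, within radius $\ell$, the bound $|Df|\le1$ improves to $|Df|\le1/2$. The graph therefore continues over the whole disc of radius $\ell$. Call it the *sheet* at the given point.

A sheet contains the intrinsic ball of radius $\ell$ about its center, and the ball of radius $\ell/2$ has area at least $1/C$. Choosing a maximal $\ell$-separated set, we cover $\Sigma$ by $N\le C|\Sigma|$ sheets. On each sheet $\int e^n\le C\eta^n$, by (2.2) with $m=n$, $p=n^2$. Summing and using Hölder's inequality,
$$\int_\Sigma(e+e^n)\le C\eta|\Sigma|.\tag{2.4}$$

*Step 2: $\int_\Sigma|A-I|\to0$.* Let $U\subset\mathbb R^{n+1}$ be the region enclosed by $\Sigma$. The divergence theorem gives $\int H\,y\cdot\nu=n|\Sigma|$ and $\int y\cdot\nu=(n+1)|U|$. Since $|H-n|\le Ce$, (2.4) yields $(1+O(\eta))|\Sigma|=(n+1)|U|$. Thus $|\Sigma|$ and $N$ are bounded, and
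$$|\Sigma|=(n+1)|U|+o(1).\tag{2.5}$$

Each point of $U$ can be written $y-t\nu(y)$, where $y$ is a nearest point of $\Sigma$, $0<t\le d$, and $t\kappa_i(y)\le1$ for all $i$. The Jacobian of this map is $\prod(1-t\kappa_i)$, so
$$|U|\le\int_\Sigma J(\kappa),\qquad J(\kappa)=\int_0^d\prod_{i=1}^n(1-t\kappa_i)_+\,dt.$$
By (2.1), $|J(\kappa)-J(\lambda)|\le C(e+e^n)$. Hence (2.4) and (2.5) give
$$\int_\Sigma\Big(\frac1{n+1}-J(\lambda)\Big)\le o(1).$$
On the other hand, $\sum\lambda_i=n$ implies $\mu=\max\lambda_i\ge1$. By the inequality of arithmetic and geometric means,
$$J(\lambda)\le\int_0^{1/\mu}(1-t)^n\,dt\le\frac1{n+1},$$
with equality throughout only if every $\lambda_i=1$. As $J$ is continuous and $\lambda$ is bounded, $\lambda_i\to1$ in measure, hence in $L^1$. By (2.1) and (2.4), the same holds for $\kappa_i$.

*Step 3: the center.* The map $w=y-\nu$ has differential $I-A$. By Step 2 and the Poincaré inequality, on each sheet $w$ differs from its mean by $o(1)$ in $L^1$. By (2.3), $|w(z)-w(z')|\le C(|z-z'|+\eta)$, so this difference is $o(1)$ uniformly. Since $\Sigma$ is connected and $N$ is bounded, along a subsequence
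$$\sup_\Sigma|y-\nu-c|\to0\tag{2.6}$$
for some point $c$. Radial projection from $c$ is then a covering map $\Sigma\to S^n$, hence a diffeomorphism because $n\ge2$. By (2.6), the radial function tends to $1$ in $C^1$. ∎

*Proof of the Uniqueness Theorem.* We begin by ordering the leaves. Each leaf is two-sided, so its holonomy germs are increasing. Iterating a nontrivial germ or its inverse would put infinitely many points of one compact leaf on a compact transversal, which is impossible. By Reeb's stability theorem [CC, §2.4], a compact leaf with trivial holonomy has a neighborhood foliated as a product. So the domain of $\mathcal F$ is a bundle with compact fiber over a connected 1-manifold. The domain has exactly one end, so the base is a half-line. Thus $\mathcal F=\{S_t\}_{t\ge0}$, where $S_t$ leaves every compact set as $t\to\infty$. For large $t$ it separates $S_0$ from infinity, and so encloses the origin.

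Let $t_k\to\infty$, and apply Proposition 2 to $S_{t_k}$. Along a subsequence, $\Sigma_k\to\partial B_1(c)$ in $C^1$, and the origin lies in the closed ball. Weak balance and (1.2) give $|c|<1$. So $\Sigma_k$ stays away from the origin, and (2.1) shows that $A$ is bounded and $H\to n$ uniformly. By (1.5), (1.4) and (1.7),
$$0=F_{\epsilon_k}(\Sigma_k)\longrightarrow F_0(\partial B_1(c))=\beta c.$$
Hence $c=0$.

It follows that $\Sigma_k=\Sigma_{u_k}$, where $u_k\to0$ in $C^1$ and $u_k$ is bounded in $C^2$. The quasilinear equation $H_{\epsilon_k}=n$ then has uniformly Lipschitz coefficients. Schauder estimates bound $u_k$ in $C^{2,3/4}$, so $u_k\to0$ in $C^{2,1/2}$. By Proposition 1, $S_{t_k}=\widetilde S_{\epsilon_k}$ for large $k$. As the sequence $t_k$ was arbitrary, $S_t\in\mathcal F_o$ for all large $t$.

Let $T$ be the infimum of those $t$ beyond which all leaves of $\mathcal F$ belong to $\mathcal F_o$. By continuity, $S_T=\widetilde S_\epsilon$ for some $\epsilon\le\epsilon_o$. If $T=0$, then $\mathcal F$ is a restriction of $\mathcal F_o$. If $\epsilon=\epsilon_o$, then $\mathcal F_o$ is a restriction of $\mathcal F$.

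Suppose neither holds, and write $n\epsilon(t)$ for the mean curvature of $S_t$. As $t\to T$, we have $\epsilon(t)\to\epsilon$, and the graph function of $\epsilon(t)S_t$ tends to $u_\epsilon$ in $C^2$. By Schauder estimates again, it converges in $C^{2,1/2}$. Proposition 1 then gives $S_t\in\mathcal F_o$ for all $t$ near $T$, contrary to the choice of $T$. ∎

This completes the proof of the Main Theorem.

## §3 Dispensing with Weak Balance

Weak balance was used only to prove that $c=0$. To obtain the Supplement, we show that $c=0$ always holds in Proposition 2. We keep the notation of its proof.

By (2.1), $|A|\le C/|y|$ and $V|H-n|\le C\epsilon|y|^{-n-1}$. So (1.5) and (1.4) give
$$0=F_\epsilon(\Sigma)=\frac{n\sigma}2\int_\Sigma(\partial_\nu V-V)\nu+O\Big(\epsilon\int_\Sigma|y|^{-n-1}\Big).$$
By (2.2), the last term is $O(\epsilon/r)=O(1/\rho)$. Since $\sigma\neq0$, the first integral tends to zero. Subtracting it from (1.6), we get
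$$(n-1)|S^n|\,c=\int_\Sigma(\partial_\nu V)(y-\nu-c)+o(1).$$
In view of (2.6), it suffices to bound $\int_\Sigma|\partial_\nu V|=(n-1)\int_\Sigma|y\cdot\nu|\,|y|^{-n-1}$.

Consider the sheet at a point of $\Sigma$ nearest to the origin. Because $\Sigma$ is $C^1$-close to a unit sphere, $|y|\ge\ell/4$ off this sheet, so only this sheet matters. Write it as $y=(z,f(z))$ with $f(0)=r$. Then $|y\cdot\nu|\le|f-z\cdot Df|$. The function $f-z\cdot Df$ equals $r$ at $z=0$, and its radial derivative is bounded in absolute value by
$$|z||D^2f|\le C|z|+C(r/|y|)^{n-1}\le C|z|+C(r/|z|)^{1/2}.$$
Hence $|y\cdot\nu|\le C(|y|^2+r^{1/2}|y|^{1/2})$, and
$$|\partial_\nu V|\le C\big(|y|^{1-n}+r^{1/2}|y|^{-n-1/2}\big).$$
The first term has bounded integral over the sheet because $|y|\ge|z|$, and the second by (2.2). Therefore $c=0$. ∎
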